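\documentclass[fleqn,reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\diverg}{div}

\begin{document}

\title[A Short Proof of Energy Conservation]{A Short Proof of Energy Conservation for the Compressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feireisl, Gwiazda, \'Swierczewska-Gwiazda and Wiedemann on energy conservation for Besov regular solutions of the isentropic Euler system. The full range of exponents is covered, and vacuum and unbounded velocities are allowed. The proof rests on one application of the product rule, followed by H\"older's inequality. The same computation yields their criteria for inhomogeneous incompressible flows and for flows of bounded variation, the latter under weaker hypotheses.
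\end{abstract}

\maketitle

\section{Introduction}

This note concerns the balance of energy for weak solutions of
\begin{equation}\label{euler}
\begin{aligned}
\partial_t(\rho u)+\diverg(\rho u\otimes u)+\nabla\pi&=0,\\
\partial_t\rho+\diverg(\rho u)&=0
\end{aligned}
\end{equation}
on $\Omega=(0,T)\times\T^d$, with density $\rho\geq0$, velocity $u$ and pressure $\pi$. The system is closed in one of two ways. The \emph{inhomogeneous incompressible Euler equations} add the constraint $\diverg u=0$ and leave $\pi$ unknown. The \emph{compressible isentropic Euler equations} prescribe a law $\pi=p(\rho)$. In both cases smooth solutions satisfy
\begin{equation}\label{energy}
\partial_t\left(\tfrac12\rho|u|^2+P(\rho)\right)+\diverg\left[\left(\tfrac12\rho|u|^2+P(\rho)+\pi\right)u\right]=0.
\end{equation}
Here $P=0$ in the first case, and in the second $P$ is the pressure potential, which solves $\rho P'(\rho)-P(\rho)=p(\rho)$.

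Weak solutions may violate~\eqref{energy}, as shocks do. For incompressible fluids of constant density, Onsager~\cite{On} predicted that the H\"older exponent $1/3$ separates conservation from dissipation. Conservation above this exponent was proved by Eyink~\cite{Ey} and by Constantin, E and Titi~\cite{CET}, and in local form by Duchon and Robert~\cite{DR}. Its failure below the exponent was proved by Isett~\cite{Is}. For variable density, Feireisl, Gwiazda, \'Swierczewska-Gwiazda and Wiedemann~\cite{FGSW} found that one unknown may be rougher if the other is smoother. Their main result gives~\eqref{energy} for the compressible system if $\rho$ is bounded, $u\in B_3^{\alpha,\infty}$ and $\rho,\rho u\in B_3^{\beta,\infty}$, where $2\alpha+\beta>1$ and $\alpha+2\beta>1$. The later theorems for general conservation laws~\cite{GMS,BGSTW,De} work with a single regularity exponent, and so do not contain this result, in which either $\alpha$ or $\beta$ may lie below $1/3$. Less regular pressure laws are studied in~\cite{ADSW}, and nonuniqueness below the threshold in~\cite{MQ}.

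The proof in~\cite{FGSW}, and its later presentation in~\cite{ADSW}, inserts the mollified density and velocity into the nonlinear equations. It derives a balance for the kinetic energy and a renormalized balance for $P$, and arrives at four error terms, each containing the derivative of a commutator. These are integrated by parts against a test function, decomposed further, and estimated in turn.

We avoid these steps by regularizing the energy differently. With $h=P'(\rho)-\frac12|u|^2$, the energy density and flux in~\eqref{energy} can be written as
\begin{equation}\label{godunov}
h\,\rho+u\cdot(\rho u)-p(\rho),\qquad h\,(\rho u)+(\rho u\otimes u+\pi\Id)u-p(\rho)u,
\end{equation}
where $p=0$ in the incompressible case. These expressions are \emph{linear} in the densities and fluxes of~\eqref{euler}, whose mollifications satisfy the conservation laws exactly. We mollify these quantities, and evaluate the coefficients $h$, $u$, $p(\rho)$ at the mollified state. The product rule then gives one pointwise identity (Proposition~\ref{identity}) in which no commutator is differentiated, and H\"older's inequality finishes the proof.

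The argument belongs to the family started in~\cite{CET}, and its ingredients have clear sources. The multipliers, the commutators and the use of Taylor's formula for the pressure are those of~\cite{FGSW}. Writing commutators through fluctuations about the local mean is also known, see~\cite{BGSTW,DE}. The form~\eqref{godunov} is the classical expression of an entropy through entropy variables and a potential~\cite{Go,Ta}. The closest identities we know use the density-weighted velocity $(\rho u)^\ep/\rho^\ep$ and exclude vacuum, see~\cite{LS,DE} and especially Inversi~\cite[Section~2.2]{In}. Our contribution is the short route from~\eqref{godunov} to all three theorems of~\cite{FGSW}.

The main result, Theorem~\ref{compressible}, is~\cite[Theorem~4.1]{FGSW}. Its complete proof consists of Lemma~\ref{estimates}, Proposition~\ref{identity} and Section~\ref{proofmain}. Theorem~\ref{incompressible} is~\cite[Theorem~3.1]{FGSW}. Theorem~\ref{BV} contains~\cite[Theorem~4.3]{FGSW}, whose original proof needs a separate time regularization and a second derivation of the energy balance. Here it follows from the same identity, and we require neither a continuous density nor a differentiable pressure law.

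\section{Besov Spaces and Fluctuations}

We write $X=(t,x)$ and $D=(\partial_t,\nabla)$. For $1\leq a\leq\infty$ and $0\leq\alpha\leq1$, a function $f\in L^a(\Omega)$ belongs to $B_a^{\alpha,\infty}(\Omega)$ if
\begin{equation*}
\norm{f(\cdot+\xi)-f}_{L^a(\Omega\cap(\Omega-\xi))}\leq C|\xi|^\alpha\qquad\text{for all }\xi\in\R^{1+d}.
\end{equation*}
Fix a slab $K=[t_1,t_2]\times\T^d\subset\Omega$ and let $0<\ep<\min\{t_1,T-t_2\}$. We denote the norm of $L^a(K)$ by $\norm{\cdot}_a$. Constants never depend on $\ep$.

Let $\eta\geq0$ be a smooth function of integral one, supported in the unit ball of $\R^{1+d}$. For $X\in K$ and $|z|\leq1$, define the mollification of $f$ and the fluctuation about it by
\begin{equation*}
f^\ep(X)=\int f(X-\ep z)\eta(z)\,dz,\qquad \tilde f(X,z)=f(X-\ep z)-f^\ep(X).
\end{equation*}
Since $\int D\eta\,dz=0$ and $\int\tilde f\eta\,dz=0$, we have
\begin{equation}\label{formulas}
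Df^\ep=\frac1\ep\int\tilde f\,D\eta\,dz,\qquad (fg)^\ep-f^\ep g^\ep=\int\tilde f\,\tilde g\,\eta\,dz.
\end{equation}
Suppose that $g$ takes values in a compact interval $J$ and that $p\in C^2(J)$. In the Taylor expansion of $p(g(X-\ep z))$ about $g^\ep(X)$ the linear term has mean zero, so
\begin{equation}\label{taylor}
|p(g)^\ep-p(g^\ep)|\leq\tfrac12\max_J|p''|\int|\tilde g|^2\eta\,dz.
\end{equation}
Finally, a fluctuation is an average of increments:
\begin{equation}\label{increments}
\tilde f(X,z)=\int\big(f(X-\ep z)-f(X-\ep y)\big)\eta(y)\,dy.
\end{equation}

\begin{lemma}\label{estimates}
Let $f\in B_a^{\alpha,\infty}(\Omega)$ and $g\in B_b^{\beta,\infty}(\Omega)$, where $\frac1c=\frac1a+\frac1b\leq1$. Then
\begin{equation*}
\norm{Df^\ep}_a\leq C\ep^{\alpha-1},\qquad\norm{(fg)^\ep-f^\ep g^\ep}_c\leq C\ep^{\alpha+\beta}.
\end{equation*}
If $b\geq2$ and $g$, $p$ are as in~\eqref{taylor}, then also $\norm{p(g)^\ep-p(g^\ep)}_{b/2}\leq C\ep^{2\beta}$.
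\end{lemma}

\begin{proof}
By~\eqref{increments} and Minkowski's inequality, $\norm{\tilde f(\cdot,z)}_a\leq C\ep^\alpha$ and $\norm{\tilde g(\cdot,z)}_b\leq C\ep^\beta$ uniformly in $|z|\leq1$. Insert these bounds into~\eqref{formulas} and~\eqref{taylor}, using the inequalities of Minkowski and H\"older.
\end{proof}

\section{An Energy Identity for Mollified Solutions}

Given a solution of~\eqref{euler}, we abbreviate
\begin{equation*}
r=\rho^\ep,\qquad v=u^\ep,\qquad m=(\rho u)^\ep,\qquad S=(\rho u\otimes u)^\ep+\pi^\ep\Id.
\end{equation*}
Our conventions are $(v\otimes m)_{ij}=v_im_j$ and $A:\nabla v=\sum_{i,j}A_{ij}\partial_jv_i$. The next statement assumes no relation between $\pi$ and $P$.

\begin{proposition}\label{identity}
Let $\rho,u,\pi$ solve~\eqref{euler} in the sense of distributions, with
\begin{equation*}
u\in L^a_{loc},\quad\rho,\rho u\in L^b_{loc},\quad\pi\in L^{a^*}_{loc},\qquad\frac2a+\frac1b=1,\quad\frac1a+\frac1{a^*}=1.
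\end{equation*}
Assume either that $P=0$, or that $\rho$ takes values in a compact interval $J$ and $P\in C^2(J)$. Put $p(s)=sP'(s)-P(s)$. Then, as $\ep\to0$, the functions
\begin{equation}\label{remainder}
R_\ep=(m-rv)\cdot\big(\partial_tv+\nabla P'(r)\big)+\big((\rho u\otimes u)^\ep-v\otimes m\big):\nabla v+\big(\pi^\ep-p(r)\big)\diverg v
\end{equation}
converge in the sense of distributions to the left-hand side of~\eqref{energy}.
\end{proposition}

\begin{proof}
Following~\eqref{godunov}, we set
\begin{equation*}
h=P'(r)-\tfrac12|v|^2,\qquad e_\ep=hr+v\cdot m-p(r),\qquad j_\ep=hm+Sv-p(r)v.
\end{equation*}
Mollifying~\eqref{euler} gives $\partial_tr+\diverg m=0$ and $\partial_tm+\diverg S=0$. In the product rule, only the derivatives of the coefficients therefore remain:
\begin{equation*}
\partial_te_\ep+\diverg j_\ep=r\,\partial_th+m\cdot\nabla h+m\cdot\partial_tv+S:\nabla v-\partial_tp(r)-v\cdot\nabla p(r)-p(r)\diverg v.
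\end{equation*}
Substitute $Dh=DP'(r)-\sum_iv_iDv_i$ and $Dp(r)=r\,DP'(r)$. The two terms $r\,\partial_tP'(r)$ cancel, and we are left with
\begin{equation}\label{pointwise}
\partial_te_\ep+\diverg j_\ep=(m-rv)\cdot\big(\partial_tv+\nabla P'(r)\big)+\big(S-v\otimes m-p(r)\Id\big):\nabla v=R_\ep.
\end{equation}
As $\ep\to0$, the functions $v$; $r,m$; and $S$ converge in $L^a_{loc}$, $L^b_{loc}$ and $L^{a^*}_{loc}$, respectively. For an infinite exponent the convergence is instead locally bounded and almost everywhere, as it is for $P'(r)$ and $p(r)$. By H\"older's inequality and dominated convergence, $e_\ep$ and $j_\ep$ tend in $L^1_{loc}$ to the expressions~\eqref{godunov}, that is, to the density and flux in~\eqref{energy}.
\end{proof}

To prove~\eqref{energy}, it is thus enough to show that $\norm{R_\ep}_1\to0$ on every slab $K$.

\begin{remark}
The computation of~\eqref{pointwise} is valid for any smooth field $v$. In the absence of vacuum, the choice $v=m/r$ removes the first term of~\eqref{remainder} and gives the formula in~\cite[Section~2.2]{In}. With $v=u^\ep$ we never divide by the density.
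\end{remark}

\section{Energy Conservation for the Inhomogeneous Incompressible Euler Equations}

\begin{theorem}\label{incompressible}
Let $\rho,u,\pi$ be a distributional solution of~\eqref{euler} with $\diverg u=0$. Suppose that
\begin{equation*}
u\in B_a^{\alpha,\infty}(\Omega),\qquad\rho,\rho u\in B_b^{\beta,\infty}(\Omega),\qquad\pi\in L^{a^*}_{loc}(\Omega),
\end{equation*}
where $1\leq a,b\leq\infty$ and $0\leq\alpha,\beta\leq1$ satisfy
\begin{equation*}
\frac2a+\frac1b=1,\qquad\frac1a+\frac1{a^*}=1,\qquad2\alpha+\beta>1.
\end{equation*}
Then~\eqref{energy} holds with $P=0$ in the sense of distributions on $\Omega$.
\end{theorem}

\begin{proof}
Take $P=0$ in Proposition~\ref{identity}. Since $\diverg v=0$, Lemma~\ref{estimates} gives
\begin{equation*}
\norm{R_\ep}_1\leq C\big(\norm{m-rv}_{a^*}+\norm{(\rho u\otimes u)^\ep-v\otimes m}_{a^*}\big)\norm{Dv}_a\leq C\ep^{\alpha+\beta}\ep^{\alpha-1}\to0.\qedhere
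\end{equation*}
\end{proof}

\section{Energy Conservation for the Compressible Euler Equations}

From now on $\pi=p(\rho)$, and the pressure potential is
\begin{equation*}
P(s)=s\int_1^s\frac{p(\sigma)}{\sigma^2}\,d\sigma\quad\text{for }s>0,\qquad P(0)=\lim_{s\to0}P(s)=-p(0).
\end{equation*}
If $p$ is given on an interval that does not contain $1$, any continuous extension may be used. For $s>0$ we have $sP'(s)-P(s)=p(s)$.

\begin{theorem}\label{compressible}
Let $\rho,u$ be a distributional solution of~\eqref{euler} with $\pi=p(\rho)$, such that $0\leq\underline\rho\leq\rho\leq\overline\rho$ almost everywhere for some constants $\underline\rho,\overline\rho$. Suppose that
\begin{equation*}
u\in B_3^{\alpha,\infty}(\Omega),\qquad\rho,\rho u\in B_3^{\beta,\infty}(\Omega),
\end{equation*}
where $0\leq\alpha,\beta\leq1$ and
\begin{equation}\label{exponents}
\beta>\max\left\{1-2\alpha,\frac{1-\alpha}2\right\}.
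\end{equation}
Let $p\in C^2[\underline\rho,\overline\rho]$, with $p'(0)=0$ in case $\underline\rho=0$. Then~\eqref{energy} holds in the sense of distributions on $\Omega$.
\end{theorem}

The second criterion asks for no regularity in time.

\begin{theorem}\label{BV}
Let $p\in C[0,\infty)$, and let $\rho,u\in L^\infty(\Omega)$ be a distributional solution of~\eqref{euler} with $\rho\geq0$ and $\pi=p(\rho)$. Suppose that $\rho(t)$ and $u(t)$ are bounded in $BV(\T^d)$, uniformly for almost every $t$, and that $u\in L^1(0,T;C(\T^d))$. Then~\eqref{energy} holds in the sense of distributions on $\Omega$.
\end{theorem}

\begin{remark}
In~\cite[Theorem~4.3]{FGSW} it is assumed in addition that both $\rho$ and $u$ lie in $L^\infty(0,T;C(\T^d))$, that $p\in C^2(0,\infty)$, and that $p(0)=0$. For solutions of bounded variation without vacuum, the dissipation is computed in~\cite{In}.
\end{remark}

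\subsection{Proof of Theorem~\ref{compressible}}\label{proofmain}

We have $P''(s)=p'(s)/s$ for $s>0$. If $\underline\rho=0$, this quotient extends continuously to $s=0$, because $p\in C^2$ and $p'(0)=0$. Hence $P\in C^2[\underline\rho,\overline\rho]$ in either case, and Proposition~\ref{identity} applies with $a=b=3$. Since $|\nabla P'(r)|\leq C|\nabla r|$, H\"older's inequality and Lemma~\ref{estimates} give
\begin{align*}
\norm{R_\ep}_1&\leq C\norm{m-rv}_{3/2}\big(\norm{Dv}_3+\norm{Dr}_3\big)\\
&\quad+C\big(\norm{(\rho u\otimes u)^\ep-v\otimes m}_{3/2}+\norm{p(\rho)^\ep-p(r)}_{3/2}\big)\norm{Dv}_3\\
&\leq C\ep^{\alpha+\beta}\big(\ep^{\alpha-1}+\ep^{\beta-1}\big)+C\big(\ep^{\alpha+\beta}+\ep^{2\beta}\big)\ep^{\alpha-1}.
\end{align*}
The two powers of $\ep$ that occur are $2\alpha+\beta-1$ and $\alpha+2\beta-1$, and~\eqref{exponents} says precisely that both are positive.\qed

\subsection{Proof of Theorem~\ref{BV}}

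Write $\norm{\cdot}_{\infty,1}$ and $\norm{\cdot}_{1,\infty}$ for the norms of $L^\infty_tL^1_x$ and $L^1_tL^\infty_x$ on $K$, so that $\norm{fg}_1\leq\norm{f}_{\infty,1}\norm{g}_{1,\infty}$.

\smallskip\noindent\textit{Bounds on the fluctuations.}
A product of bounded $BV$ functions lies in $BV$, so $\diverg(\rho u)(t)$ is a measure of uniformly bounded mass. By the continuity equation, $\rho$ therefore agrees almost everywhere with a Lipschitz map from $(0,T)$ to $L^1(\T^d)$. Spatial increments of $\rho$ are controlled in the same way by its total variation. Thus~\eqref{increments} gives the first of the bounds
\begin{equation}\label{bv1}
\sup_{|z|\leq1}\norm{\tilde\rho(\cdot,z)}_{\infty,1}\leq C\ep,\qquad\norm{\nabla r}_{\infty,1}+\norm{\nabla v}_{\infty,1}\leq C.
\end{equation}
The second holds because averaging does not increase total variation. Next, translations in $(t,x)$ act continuously on $L^1(\R;C(\T^d))$. Extending $u$ by zero, we get from~\eqref{increments} and~\eqref{formulas}
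\begin{equation}\label{bv2}
\omega(\ep):=\sup_{|z|\leq1}\norm{\tilde u(\cdot,z)}_{1,\infty}\to0,\qquad\norm{Dv}_{1,\infty}\leq C\omega(\ep)/\ep.
\end{equation}

\smallskip\noindent\textit{The remainder.}
As in~\cite{FGSW}, we approximate the pressure law. Let $\overline\rho\geq1$ be an upper bound for $\rho$. Given $\delta>0$, choose a polynomial $p_\delta$ in $s^2$ with $|p-p_\delta|\leq\delta$ on $[0,\overline\rho]$. Since $p_\delta'(0)=0$, its potential $P_\delta$ lies in $C^2[0,\overline\rho]$, and by definition $|P(s)-P_\delta(s)|\leq\delta|s-1|$ on this interval.

Apply Proposition~\ref{identity} with $a=b=3$, the potential $P_\delta$, and the true pressure $\pi=p(\rho)$. All fluctuations are bounded, so in each product in~\eqref{formulas} and~\eqref{taylor} we may estimate either factor by a constant. We keep $\tilde\rho$ in the terms of~\eqref{remainder} with $\partial_tv$ and $\diverg v$, and $\tilde u$ in the other two. Since $|\pi^\ep-p_\delta(\rho)^\ep|\leq\delta$, this yields
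\begin{equation*}
|R_\ep|\leq C_\delta|Dv|\int|\tilde\rho|\,\eta\,dz+C_\delta\big(|\nabla r|+|\nabla v|\big)\int|\tilde u|\,\eta\,dz+\delta|\diverg v|.
\end{equation*}
By~\eqref{bv1} and~\eqref{bv2}, $\norm{R_\ep}_1\leq C_\delta\,\omega(\ep)+C\delta$, with $C$ independent of $\delta$. Letting $\ep\to0$, we find for every test function $\varphi$ supported in $K$
\begin{equation*}
\left|\int_\Omega\left(\tfrac12\rho|u|^2+P_\delta(\rho)\right)\partial_t\varphi+\left(\tfrac12\rho|u|^2+P_\delta(\rho)+p(\rho)\right)u\cdot\nabla\varphi\,dx\,dt\right|\leq C\delta\max|\varphi|.
\end{equation*}
As $\delta\to0$, $P_\delta$ tends to $P$ uniformly on $[0,\overline\rho]$, and~\eqref{energy} follows.\qed

\end{document}
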